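# Bounded integrals and unitary evolutions in filtered stochastic calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Lenczewski's filtered stochastic calculus with arbitrary families of color filters and with bounded coefficients which act on the past in an arbitrary way. A class of coefficients is described by a *weight* on words of colors. The Itô formula holds on the class without domain assumptions if and only if the total weight of words is bounded, and we find the optimal constants in the corresponding norm estimate. The Hudson–Parthasarathy conditions imply unitarity on the class if and only if every infinite sequence of colors has finite total weight. An exact criterion in terms of the norms of the individual coefficients is also obtained. When only the filters are prescribed, there are precisely two obstructions to unitarity, modelled on boson calculus and on free calculus.

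## 1. Introduction

In this paper we determine when the Itô formula of the filtered stochastic calculus of Lenczewski [L] holds without domain assumptions, and when its unitarity conditions are sufficient. The calculus lives on the symmetric Fock space over $L^2(\mathbf R^+,\ell^2(\mathbf N))$, and the elements of $\mathbf N$ are called *colors*. Its processes are finite sums of $V$-*adapted* processes $\widetilde Y(t)\otimes P^{(V)}$. Here $\widetilde Y(t)$ acts on the past, and the *filter* $P^{(V)}$ keeps those futures whose colors all lie in $V\subseteq\mathbf N$.

The Itô formula of [L, Theorem 6.1] assumes that the products occurring in it are defined and integrable. The evolution equation of [L] reads, in the notation of Section 3,
$$dU=B\widehat U\,dA,\qquad U(0)=1. \tag{1.1}$$
For finitely many integrators and a finite chain of filters, [L, Theorem 9.5] shows that unitarity of $U$ forces the Hudson–Parthasarathy form [H-P]
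$$B=\begin{pmatrix}K&-L^*W\\ L&W-1\end{pmatrix},\qquad W\text{ unitary},\qquad K+K^*+L^*L=0. \tag{1.2}$$
We call such $B$ *formally unitary*. The converse is proved in [L, Theorem 9.6] only for *ampliations*, that is, for coefficients built from operators on the initial space and from filters acting on the whole Fock space.

We allow any number of colors and filters, and any bounded action on the past. Reading the colors of the future particles from the latest to the earliest gives a word $w$. A *weight* $\omega$ assigns to each word $wk$ the strength with which color $k$ may be integrated when the future reads $w$. For a finite or infinite sequence of colors put
$$\omega[k_1k_2\ldots]=\omega(k_1)+\omega(k_1k_2)+\cdots,\qquad |\omega|=\sup_w\omega[w].$$
For the class of filtered adapted coefficients controlled by $\omega$ (Definition 4.1) we prove the following.

* Any two integrals can be multiplied if and only if $|\omega|<\infty$. They are then bounded operators and obey the Itô formula, and the optimal constants in the norm estimate are $|\omega|^{1/2}$ and $|\omega|$ (Theorems 4.2 and 4.3).
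* Every formally unitary coefficient gives a unitary evolution if and only if
$$\omega[k_1k_2\ldots]<\infty\quad\text{for every infinite sequence of colors}$$
(Theorems 5.2 and 6.2). No uniformity over the sequences is needed.

If the norm of each entry of $B$ is prescribed instead, weights still give the exact answer (Theorem 6.3). If only the filters are prescribed, unitarity can fail in just two ways: a color passes one of its own filters, or there is an infinite ladder of colors as in free calculus (Corollary 7.1). Thus the ampliation hypothesis cannot be dropped in boson calculus, whereas it is superfluous in every $m$-free calculus with $m<\infty$ and no number term. Theorem 9.6 of [L] is contained in Proposition 5.3 and strengthened in Corollary 7.2. These criteria concern classes of coefficients. We do not give an explicit test for a single arbitrary equation.

Apart from [L], the closest work is that of Belton [Be1] on vacuum-adapted calculus, where $|\omega|=1$. He showed that the integrals are bounded and form an algebra, and he studied unitarity for coefficients acting on the whole Fock space. Our definition of the integral adapts the Attal–Meyer equations [At-Me], [At-Li] and Belton's passage between two kinds of adaptedness [Be2]. For ordinary adaptedness, Theorem 3.4 is due to Attal [At]. Non-adapted integrals and Itô formulas go back to Belavkin [Bel] and Lindsay [Li]; see [Bel-Br] for the $Q$-adapted case. Unitarity for coefficients driven by a flow is treated in [Be-Li-Sk]. The free calculi of [K-Sp], [Bi-Sp] and [Sk] also have operator norm estimates, but they use a more restrictive notion of adaptedness. Explosion of a birth process is a familiar source of non-unitarity for *unbounded* coefficients (cf. [Fa]). In our counterexamples the coefficients are bounded and the birth process is stored in the past. They are similar in spirit to Tsirelson's equation without a strong solution [T].

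## 2. Definitions and notation

*Fock space*

Let $h$ be a nonzero separable initial space, $\mathcal G=\ell^2(\mathbf N)$ and $\widehat{\mathcal G}=\mathbf Ce_0\oplus\mathcal G$, and let $\Delta$ be the projection onto $\mathcal G$. We realize $\mathcal F=h\otimes\Gamma(L^2(\mathbf R^+,\mathcal G))$ as the space of square integrable $h$-valued functions of finite sets $\sigma\subset\mathbf R^+\times\mathbf N$. Thus $\varepsilon(u)(\sigma)=\prod_{(s,k)\in\sigma}u_k(s)$. Let $\mathcal E$ be the span of the vectors $\xi\varepsilon(u)$, where $\xi\in h$ and $u$ is locally bounded and has finitely many colors.

Let $E_t$ be the projection onto the space $\mathcal F_t$ of functions supported by sets lying before time $t$. Then $\mathcal F_0=h$ and $\mathcal F=\mathcal F_t\otimes\Gamma_{[t}$. Put
$$(\nabla_sx)(\sigma)=e_0\otimes x(\sigma)+\sum_{k\ge1}e_k\otimes x(\sigma\cup\{(s,k)\}),\qquad D_s=E_s\nabla_s .$$
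For a locally square integrable $f(s)=\sum_{k\ge0}e_k\otimes f_k(s)\in\widehat{\mathcal G}\otimes\mathcal F_s$ let
$$I_t[f]=\int_0^tf_0\,ds+\sum_{k\ge1}\int_0^tf_k\,d\chi^k .$$
The Itô integral $\int_0^tf_k\,d\chi^k$ takes the value $f_k(s)(\sigma\setminus\{(s,k)\})$ at $\sigma$ if the latest point of $\sigma$ is $(s,k)$ with $s\le t$, and vanishes otherwise.

We use the following standard facts (see [At-Li]). For every $x\in\mathcal F$ we have $E_tx=E_0x+I_t[\Delta Dx]$ and
$$\langle x,I_t[f]\rangle=\int_0^t\langle D_sx,f(s)\rangle ds,\qquad \|I_t[f]\|^2\le(1+t)\int_0^t\|f\|^2ds. \tag{2.1}$$
If $x(t)=x(0)+I_t[f]$ and $y(t)=y(0)+I_t[g]$ with $x(0),y(0)\in h$, then $\langle x(t),y(t)\rangle$ is absolutely continuous, with derivative
$$\langle x,g_0\rangle+\langle f_0,y\rangle+\langle f,\Delta g\rangle . \tag{2.2}$$

*Words and processes*

A *word* is a finite, possibly empty, sequence of colors. We write $S(w)$ for the set of letters of $w$, and $w\sim w'$ if $S(w)=S(w')$. Every word counts as a prefix and as an extension of itself. The word of $\sigma$ lists its colors from the latest point to the earliest. Let $Q_w(t)$ be the projection in $\Gamma_{[t}$ onto the sets with word $w$. These projections are nonzero and sum to $1$.

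A *process* is a family of linear maps $X_w(t)=X_w(t)E_t:\mathcal E\to\mathcal F_t$ such that $t\mapsto X_w(t)x$ is measurable and $\sup_w\|X_w(t)x\|$ is locally bounded, for each $x\in\mathcal E$. It defines an operator on $\mathcal E$,
$$X(t)=\sum_wX_w(t)\otimes Q_w(t),\qquad\text{with}\quad \|X(t)\|=\sup_w\|X_w(t)\|\le\infty .$$
An *integrand* is a measurable family of linear maps $H_w(t)=H_w(t)E_t$ from the algebraic tensor product $\widehat{\mathcal G}\odot\mathcal E$ to $\widehat{\mathcal G}\otimes\mathcal F_t$ such that $\sup_w\|H_w(t)D_tx\|$ is locally square integrable for $x\in\mathcal E$. The operator $H(t)$ is defined in the same way as $X(t)$. Each process gives the integrand
$$\widehat X_w=\operatorname{diag}(X_w,X_{w1},X_{w2},\ldots).$$

A process or integrand is *bounded* if its operator norm is locally bounded in $t$. It is *filtered adapted* if its components at $w$ and $w'$ agree whenever $w\sim w'$. A $V$-adapted process has $Y_w=\widetilde Y$ for $S(w)\subseteq V$ and $Y_w=0$ otherwise, so the processes of [L] are filtered adapted in this sense. We do not need the restriction on color supports made in [L, Definition 3.1(3)].

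## 3. Fundamental lemmas and the Itô formula

**Definition 3.1.** We write $dX=H\,dA$ if, for all $w$, $t$ and $x\in\mathcal E$,
$$X_w(t)x=X_w(0)x+I_t\big[(H_w+\Delta\widehat X_w)Dx\big]. \tag{3.1}$$
If also $X(0)=0$, we call $X$ the *integral* of $H$.

The identity process has components $E_t$ and satisfies $d1=0$.

**Lemma 3.2.** *Let $H$ be an integrand and $B$ a bounded integrand. The equation $dX=(H+B\widehat X)\,dA$, with $X(0)=0$ or $X(0)=1$, has a unique solution. It is filtered adapted if $H$ and $B$ are.*

*Proof.* For $x=\xi\varepsilon(u)$, the vectors $y_w(t)=X_w(t)x$ must solve
$$y_w(t)=y_w(0)+I_t[H_wDx]+(Ty)_w(t),$$
where
$$(Ty)_w(t)=I_t[(B_w+\Delta)(y_w,u_1y_{w1},u_2y_{w2},\ldots)].$$
By (2.1), $\sup_w\|(Ty)_w(t)\|^2\le C\int_0^t\sup_w\|y_w\|^2ds$ on bounded intervals. Picard iteration gives a unique solution. It is linear in $\xi$, and up to time $t$ it depends only on $E_tx$. As exponential vectors are linearly independent, it defines a process. Since $w\sim w'$ implies $wk\sim w'k$, the iteration preserves filtered adaptedness. $\square$

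**Lemma 3.3.** *If $dX=H\,dA$, $dY=G\,dA$ and $x,y\in\mathcal E$, then*
$$\langle x,(X(t)-X(0))y\rangle=\int_0^t\langle\nabla_sx,H(s)\nabla_sy\rangle ds, \tag{3.2}$$
$$\langle Xx,Yy\rangle\Big|_0^t=\int_0^t\big(\langle\widehat X\nabla x,G\nabla y\rangle+\langle H\nabla x,\widehat Y\nabla y\rangle+\langle H\nabla x,\Delta G\nabla y\rangle\big)ds. \tag{3.3}$$

*Proof.* By (2.1), equation (3.1) is equivalent to
$$\langle x,(X_w(t)-X_w(0))y\rangle=\int_0^t\langle Dx,(H_w+\Delta\widehat X_w)Dy\rangle ds. \tag{3.4}$$
By (2.2), the derivative of $\langle X_wx,Y_wy\rangle$ is
$$\langle\widehat X_wDx,G_wDy\rangle+\langle H_wDx,\widehat Y_wDy\rangle+\langle H_wDx,\Delta G_wDy\rangle+\langle\widehat X_wDx,\Delta\widehat Y_wDy\rangle. \tag{3.5}$$
Let $x=\xi\varepsilon(u)$ and $y=\eta\varepsilon(v)$. Let $f_w$ be either $\langle x,X_wy\rangle$ or $\langle X_wx,Y_wy\rangle$. In both cases
$$f_w'=g_w+\sum_k\bar u_kv_kf_{wk},$$
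where $g_w$ collects the terms containing $H$ or $G$.

The functions $q_w(t)=\langle\varepsilon(u_{[t}),Q_w(t)\varepsilon(v_{[t})\rangle$ satisfy
$$q_\emptyset=1,\qquad q_{wk}'=-\bar u_kv_kq_w,\qquad \sum_w\sup_t|q_w(t)|\le e^{\|u\|\|v\|}.$$
We may therefore sum the product rule over $w$, and obtain $(\sum_wf_wq_w)'=\sum_wg_wq_w$. This gives (3.2) in the first case and (3.3) in the second. $\square$

**Theorem 3.4.** (Itô formula) *Let $dX=H\,dA$ and $dY=G\,dA$, where $X,Y,H,G$ are bounded. Then*
$$dX^*=H^*dA,\qquad d(XY)=(H\widehat Y+\widehat XG+H\Delta G)\,dA.$$
*Moreover, $X$ determines $H(t)$ for almost every $t$.*

*Proof.* The first formula is the adjoint of (3.4). The second follows by applying (3.5) to $X^*$ and $Y$ and comparing with (3.4).

If $X=0$, then for almost every $s$ we have $\langle D_sx,H_w(s)D_sy\rangle=0$ for all $x,y$ of the form $\xi\varepsilon(u)$, with $\xi$ in a countable dense set and $u$ a step function with rational data. For fixed $s$ these vectors $D_sx$ are total in $\widehat{\mathcal G}\otimes\mathcal F_s$, because $u$ can be changed freely on a short interval around $s$. Hence $H_w(s)=0$. $\square$

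*Remark.* Let $F\otimes G$ be a $(V,V')$-adapted biprocess. By [L, Lemma 4.2 and Theorem 5.4], its creation, annihilation and number integrals of color $k$ and its time integral satisfy (3.2). In each case $H$ has one nonzero entry, namely
$$1_V(k)FG\ \text{ at }(k,0),\quad 1_{V'}(k)FG\ \text{ at }(0,k),\quad 1_{V\cap V'}(k)FG\ \text{ at }(k,k),\quad FG\ \text{ at }(0,0).$$
So those integrals agree with ours, and the term containing $\Delta$ is the Itô correction of [L, Theorem 6.1]. For $V$-adapted $Y$ we have $Y_{wk}=1_V(k)Y_w$. Hence equation (9.1) of [L] is (1.1), the entries of $B$ being the processes called $B^\eta$ there. In [L] the matrix $W$ is always diagonal in the colors.

## 4. Bounded integrals

**Definition 4.1.** A *weight* is a bounded function $\omega\ge0$ on nonempty words. It is *summable* if $\omega[\gamma]<\infty$ for every infinite sequence of colors $\gamma$. It is *filtered* if $\omega(wk)=\omega(w'k)$ whenever $w\sim w'$. Put $\widehat\omega_w=\operatorname{diag}(1,\omega(w1),\omega(w2),\ldots)$. An integrand $H$ is $\omega$-*bounded* if
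$$H_w=\widehat\omega_w^{1/2}H'_w\,\widehat\omega_w^{1/2}$$
for some bounded integrand $H'$.

If $\omega$ takes only the values $0$ and $1$, this says that $H$ is bounded and that row $k$ and column $k$ of $H_w$ vanish whenever $\omega(wk)=0$.

**Theorem 4.2.** *Let $|\omega|<\infty$, and let $X$ be the integral of an $\omega$-bounded $H$ with $H'=\begin{pmatrix}K&M\\L&N\end{pmatrix}$. Then*
$$\|X(t)\|\le\|K\|_1+|\omega|^{1/2}\big(\|L\|_2+\|M\|_2\big)+|\omega|\,\|N\|_\infty, \tag{4.1}$$
*where $\|\cdot\|_p$ is the $L^p[0,t]$ norm of the operator norm. For every filtered weight and every $t>0$, each constant is optimal among filtered adapted integrands with one nonzero block.*

*Proof.* We use the identity $\int\sum_{p\in\sigma}f(p,\sigma\setminus\{p\})\,d\sigma=\iint f(p,\sigma)\,dp\,d\sigma$. Adding a point of color $k$ before a set with word $w$ produces the word $wk$. Therefore
$$\int_0^\infty\|\Delta\widehat\omega(s)^{1/2}\nabla_sx\|^2ds=\int\omega[\text{word of }\sigma]\,\|x(\sigma)\|^2d\sigma\le|\omega|\,\|x\|^2. \tag{4.2}$$
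Now (4.1) follows from (3.2) and the Cauchy–Schwarz inequality.

The right side of (3.2) is continuous in the form norm of the number operator. The space $\mathcal E$ is a core for that operator, being dense and invariant under its contraction semigroup. We may thus test optimality on vectors with finitely many particles. The choice $K=1$ settles the first constant, and $N=1$ settles the last by (4.2). By taking adjoints, it remains to treat $L$.

Fix a word $k_1\ldots k_n$ with prefixes $w_0=\emptyset,w_1,\ldots,w_n$, and fix $\delta>0$. Put
$$\omega_j=\omega(w_j)+\delta,\qquad s_j=\omega_j+\dots+\omega_n,\qquad a_j=s_{j+1}/\omega_j,$$
so that $a_n=0$. For $t=t_0>t_1>\dots>t_n>0$ consider the following probability densities in the variable $t_i\in(0,t_{i-1})$:
$$\alpha_i=(a_i+1)\,t_i^{a_i}/t_{i-1}^{a_i+1}\quad(i\le n),\qquad \beta_i=a_i\,t_i^{a_i-1}/t_{i-1}^{a_i}\quad(i<n).$$
Fix a unit vector $\xi\in h$. Let $x_j(s)\in\mathcal F_s$ be the unit vector supported by the sets $\{(t_i,k_i):j<i\le n\}$ and equal there to $(\alpha_{j+1}\cdots\alpha_n)^{1/2}\xi$, with $t_j=s$. Define $y_j(s)$ likewise, using $j<i<n$ and the $\beta_i$. Set
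$$L_w(s)=\sum_{j:\ w_{j-1}\sim w}|e_{k_j}\otimes x_j(s)\rangle\langle y_{j-1}(s)| .$$
Both $x_j$ and $y_{j-1}$ have $n-j$ particles, so $\|L_w(s)\|\le1$.

We have $E_sy_{j-1}(s')=(s/s')^{a_j/2}y_{j-1}(s)$ for $s<s'$. Hence the right side of (3.2), at $x=x_0(t)$ and $y=y_0(t)$, equals
$$\sum_j\omega(w_j)^{1/2}\int(p_jq_j)^{1/2}dt_1\cdots dt_j,$$
where $p_j=\alpha_1\cdots\alpha_j$ and $q_j=\beta_1\cdots\beta_{j-1}(t_j/t_{j-1})^{a_j}$. Since $a_i/(a_i+1)=s_{i+1}/s_i$ and $1/(a_j+1)=\omega_j/s_j$, we get $q_j=(t\omega_j/s_1)p_j$. The sum is therefore $\sum_j(t\,\omega(w_j)\omega_j/s_1)^{1/2}$, which tends to $(t\,\omega[w_n])^{1/2}$ as $\delta\to0$. $\square$

Let $X$ and $X^\dagger$ be the integrals of bounded integrands $H$ and $H^*$. The *maximal domain* of $X(t)$ is the domain of $X^\dagger(t)^*$.

**Theorem 4.3.** *Let $\omega$ be a filtered weight, and let $\mathcal S$ be the space of integrals of filtered adapted $\omega$-bounded integrands. The following are equivalent.*

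*(a) $|\omega|<\infty$.*

*(b) $\mathcal S$ is a $\ast$-algebra of bounded processes, with products given by Theorem 3.4.*

*(c) For all $X,Y\in\mathcal S$ and all $t$, the space $Y(t)\mathcal E$ lies in the maximal domain of $X(t)$.*

*Proof.* Theorems 4.2 and 3.4 give (a)$\Rightarrow$(b), since $\widehat X$ and $\widehat Y$ commute with $\widehat\omega$. Clearly (b)$\Rightarrow$(c).

Let $|\omega|=\infty$. The lower bound in the last proof did not use finiteness of $|\omega|$. Together with the uniform boundedness principle it yields $X\in\mathcal S$, with a creation integrand supported in $[0,1]$, such that $X^\dagger(1)$ is unbounded on $E_1\mathcal E$. By the same principle, some $\zeta\in\mathcal F_1$ lies outside the maximal domain of $X(1)=X(2)$. Let $\xi\in h$ be a unit vector, and let $Y$ be the time integral of $K_w(s)=1_{s>1}|\zeta\rangle\langle\xi|$. Then $Y\in\mathcal S$ and $Y(2)\xi=\zeta$, so (c) fails. $\square$

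## 5. Unitary evolutions

From now on $B$ is a bounded integrand and $U$ is the solution of (1.1). We use the series product of [G-J],
$$B_1\lhd B_2=B_1+B_2+B_1\Delta B_2.$$
It is associative, has unit $0$, and is reversed by taking adjoints. Multiplying out the blocks shows that (1.2) is equivalent to $B^*\lhd B=B\lhd B^*=0$.

**Lemma 5.1.** *If $B^*\lhd B=0$, then $U$ is isometric. If $U$ is unitary, then $B(t)$ is formally unitary for almost every $t$.*

*Proof.* The first claim follows from (3.3). If $U$ is unitary, so is $\widehat U$. By Theorem 3.4, the constant processes $U^*U$ and $UU^*$ have the integrands $\widehat U^*(B^*\lhd B)\widehat U$ and $B\lhd B^*$. Both must vanish. $\square$

For formally unitary $B$ put $Z=1-UU^*$. This is a bounded process with $Z(0)=0$. Theorem 3.4 and the identity $B\lhd B^*=0$ give
$$dZ=\Theta\,dA,\qquad \Theta=B\widehat Z+\widehat ZB^*+B\Delta\widehat ZB^*. \tag{5.1}$$

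**Theorem 5.2.** *If $B$ is formally unitary and $\omega$-bounded for a summable weight $\omega$, then $U$ is unitary.*

*Proof.* We may assume $\omega\le1$. Fix $\tau>0$, let $\|B'(t)\|\le c$ on $[0,\tau]$, and choose $\epsilon\in(0,1]$ with $2c\sqrt\epsilon+c^2\epsilon\le1/4$. Let $\mathcal T$ be the set of words having an extension $w$ for which $Z_w$ does not vanish identically on $[0,\tau]$. It is closed under taking prefixes. Suppose it is nonempty.

There is $w_0\in\mathcal T$ such that $\omega[w]-\omega[w_0]\le\epsilon$ for every extension $w\in\mathcal T$ of $w_0$. Otherwise repeated extension would produce an infinite sequence of infinite total weight. Replace every index $w$ by $w_0w$. This preserves (3.1) and (5.1), so we may assume that
$$\emptyset\in\mathcal T,\qquad\omega[w]\le\epsilon\quad\text{for all }w\in\mathcal T.$$

Define a new weight by
$$\nu(wk)=\begin{cases}\omega(wk)/\epsilon&\text{if }wk\in\mathcal T,\\ \omega(wk)&\text{if }w\in\mathcal T,\ wk\notin\mathcal T,\\ 0&\text{if }w\notin\mathcal T.\end{cases}$$
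The prefixes of a word which lie in $\mathcal T$ contribute at most $1$ in total, and so does the first prefix outside $\mathcal T$. Hence $|\nu|\le2$.

For $w\notin\mathcal T$ we have $\widehat Z_w=0$, so $\Theta_w=0$, and we put $\Theta_w'=0$. For $w\in\mathcal T$ let $\rho_w$ be the diagonal matrix with entry $\sqrt\epsilon$ at the colors $k$ with $wk\in\mathcal T$, and entry $1$ elsewhere. Then $\Theta_w=\widehat\nu_w^{1/2}\Theta'_w\widehat\nu_w^{1/2}$, where
$$\Theta'=\rho\,\big(B'\widehat Z+\widehat ZB'^*+B'\Delta\widehat\omega\widehat ZB'^*\big)\rho .$$
Let $z(t)=\sup_{s\le t}\sup_w\|Z_w(s)\|$. Then $\|\Theta'\|\le(2c+c^2)z$. Since $Z_{wk}=0$ unless $wk\in\mathcal T$, we also have
$$\|\widehat Z\rho\Delta\|\le\sqrt\epsilon\,z,\qquad\|\Delta\widehat\omega\widehat Z\|\le\epsilon z.$$
Therefore $\|\Delta\Theta'\Delta\|\le(2c\sqrt\epsilon+c^2\epsilon)z\le z/4$.

Estimate (4.1), applied with the weight $\nu$, now gives
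$$z(t)\le C\Big(\int_0^tz^2ds\Big)^{1/2}+\tfrac12z(t),\qquad t\le\tau.$$
By Gronwall's inequality $z=0$ on $[0,\tau]$, which contradicts $\emptyset\in\mathcal T$. $\square$

Ampliations commute with the number operator. For such coefficients the usual induction on the number of particles applies, whatever the filters are.

**Proposition 5.3.** *If $B$ is formally unitary and every $B_w(t)$ commutes with the number operator, then $U$ is unitary.*

*Proof.* Let $\Pi_n$ project onto at most $n$ particles, with $\Pi_{-1}=0$, and put $z_{m,n}(t)=\sup_w\|\Pi_mZ_w(t)\Pi_n\|$. By (5.1), on bounded intervals
$$\|\Pi_m(\Theta_w+\Delta\widehat Z_w)\Pi_n\|\le Cz_{m,n}.$$
Also $\Delta D_s\Pi_n=\Pi_{n-1}\Delta D_s$. Apply (3.4), which extends by continuity to all vectors, to $\Pi_mx$ and $\Pi_ny$. If $z_{m-1,n}=z_{m,n-1}=0$, only the $e_0$-components contribute. Then $z_{m,n}(t)\le C\int_0^tz_{m,n}ds$, so $z_{m,n}=0$. Induction on $m+n$ gives $Z=0$. $\square$

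The two results can be combined.

**Theorem 5.4.** *Let $B_0$ and $B$ be formally unitary, with $W_0$ diagonal in the colors. Suppose that $B-B_0$ is $\omega$-bounded for a summable weight $\omega$. If the evolution $U_0$ of $B_0$ is unitary, then so is $U$.*

*Proof.* The integrand $C=B_0^*\lhd B=(1+B_0^*\Delta)(B-B_0)$ is formally unitary. It is $\omega$-bounded, because $W_0$ commutes with $\Delta\widehat\omega$. By Theorem 3.4, the process $Y=U_0^*U$ satisfies
$$dY=\widehat U_0^*C\widehat U\,dA=(\widehat U_0^*C\widehat U_0)\,\widehat Y\,dA.$$
The unitary $\widehat U_0$ commutes with $\Delta$ and $\widehat\omega$. So the coefficient of this equation is again formally unitary and $\omega$-bounded. By Theorem 5.2, $Y$ is unitary, and hence so is $U=U_0Y$. $\square$

## 6. Non-unitary evolutions

In this section and the next, $h$ is infinite dimensional unless stated otherwise.

A *tree* is a nonempty set $\mathcal T$ of words, closed under taking prefixes, in which each word has finitely many children. Given rates $r>0$ on its nonempty words, consider the Markov chain which jumps from $w$ to $wk\in\mathcal T$ at rate $r(wk)$. Put $R(w)=\sum_kr(wk)$. Let $p(t)$ be the probability that the chain started at $\emptyset$ makes finitely many jumps in $[0,t]$. We shall use the following fact.

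(E) *If with positive probability the chain follows an infinite branch on which $\sum1/R<\infty$, then $p(t)<1$ for all $t>0$.*

Indeed, given such a branch, the holding times are independent exponential variables with summable means. A sufficiently remote tail of their sum is below $t/2$ with positive probability, and so is the remaining finite sum.

**Lemma 6.1.** *Let $\theta\ge0$ be a function on the nonempty words of $\mathcal T$ such that $\{w\in\mathcal T:\theta[w]\le b\}$ is finite for every $b$. There are unit vectors $\varphi_w(t),\varphi'_{wk}(t)\in\mathcal F_t$, indexed by words of $\mathcal T$ and continuous in $t$, with the following properties.*

*(i) Vectors indexed by different words are orthogonal. The product $\langle\varphi_{wk},\varphi'_{wk}\rangle$ is a nonnegative constant, and $\|\varphi_{wk}-\varphi'_{wk}\|\le\theta(wk)$.*

*(ii) Put $d_w=\sum_kr(wk)^{1/2}e_k\otimes\varphi_{wk}$, and define $d'_w$ likewise from the $\varphi'_{wk}$. If $B$ is formally unitary and*
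$$(B_w^*+\Delta)(\varphi_w\oplus d'_w)=0\oplus d_w\qquad(w\in\mathcal T), \tag{6.1}$$
*then $\|U(t)^*\varphi_\emptyset(t)\|^2=p(t)$.*

*Proof.* For unit vectors $f_w\in h$ consider the system
$$e^{R(w)t/2}z_w(t)=f_w+\sum_k\int_0^te^{R(w)s/2}r(wk)^{1/2}z_{wk}(s)\,d\chi^k_s. \tag{6.2}$$
Induction on the number of points of $\sigma$ shows that its only solution is
$$z_w(t)(\sigma)=p_{w,t}(\sigma)^{1/2}f_{ww'}.$$
Here $w'$ is the word of $\sigma$, and $p_{w,t}(\sigma)$ is the probability density of the trajectory on $[0,t]$ which starts at $w$ and appends the letter $k$ at time $t-s$, for each $(s,k)\in\sigma$. Thus $\|z_w(t)\|^2$ is the probability of finitely many jumps in $[0,t]$, starting from $w$.

Choose an orthonormal family $f_{w,m}\in h$, where $w\in\mathcal T$ and $m\ge1$. For fixed $m$, set to zero the rates out of all words with $\theta[w]\ge m\pi/2$. Let $\psi_{w,m}(t)$ solve (6.2) for these rates and the vectors $f_{w,m}$. The stopped chain makes a bounded number of jumps, so the $\psi_{w,m}(t)$ are unit vectors. They are orthonormal by the explicit formula, and continuous in $t$ by (6.2).

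Let $a(s)=(a_m(s))_{m\ge1}$, $s\ge0$, be the unit speed curve in $\ell^2$ which runs through the successive basis vectors along quarter circles. Then $a_m(s)=0$ for $s\ge m\pi/2$. Put
$$\varphi_w=\sum_ma_m(\theta[w])\,\psi_{w,m},\qquad \varphi'_{wk}=\sum_ma_m(\theta[w])\,\psi_{wk,m}.$$
Property (i) is immediate.

The vector $\varphi_w$ involves only those $m$ for which the chain is not stopped at $w$. Fix $\tau$ and let $\Phi=e^{R(w)\tau/2}\varphi_w(\tau)$. Then (6.2) gives
$$D_s\Phi=e^{R(w)s/2}\big(\varphi_w(s)\oplus d'_w(s)\big),\qquad s\le\tau.$$
By Theorem 3.4 we have $dU^*=\widehat U^*B^*dA$. Equation (3.1), extended by continuity to all vectors, therefore reads
$$U_w(t)^*\Phi=E_0\Phi+I_t\big[\widehat U_w^*(B_w^*+\Delta)D\Phi\big].$$
By (6.1), this says that $z_w(t)=U_w(t)^*\varphi_w(t)$ solves (6.2) for the *unstopped* chain, with $f_w=\varphi_w(0)$. This proves (ii). $\square$

We now construct two coefficients satisfying (6.1). For $wk\in\mathcal T$ put
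$$\ell_{wk}=r(wk)^{1/2}\,|\varphi'_{wk}-\varphi_{wk}\rangle\langle\varphi_w| .$$
Let $O_{wk}$ be the rotation which takes $\varphi_{wk}$ to $\varphi'_{wk}$ and fixes the orthogonal complement of these two vectors. Then
$$\|\ell_{wk}\|\le r(wk)^{1/2}\theta(wk),\qquad\|O_{wk}-1\|\le\theta(wk). \tag{6.3}$$
Choose any sets of words $F(wk)$ with $w\in F(wk)$. Define $B$ by (1.2), with entries $L^k$ of $L$ and diagonal entries $W^k$ of $W$, in one of two ways:
$$\text{(I)}\qquad L^k_{w'}=\sum_{w:\ w'\in F(wk)}\ell_{wk},\qquad W=1,\qquad K=-\tfrac12L^*L;$$
$$\text{(II)}\qquad W^k_{w'}=1+\sum_{w:\ w'\in F(wk)}(O_{wk}-1),\qquad L=0,\qquad K=0.$$
In (I) we assume $\sup_w\sum_kr(wk)\theta(wk)^2<\infty$. By Lemma 6.1(i) the sums are orthogonal, so both coefficients are bounded, formally unitary and strongly continuous in $t$.

In case (II) we have $W_w^*d'_w=d_w$, which is (6.1). In case (I) we have $L_w\varphi_w=d'_w-d_w$, which gives the second component of (6.1). The first component is
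$$\big(-\tfrac12\|d'_w-d_w\|^2+\langle d'_w-d_w,d'_w\rangle\big)\varphi_w=\tfrac12\big(\|d'_w\|^2-\|d_w\|^2\big)\varphi_w=0 .$$
Unless stated otherwise we take $F(wk)=\{w':w'\sim w\}$, so that $B$ is filtered adapted.

**Theorem 6.2.** *Let $\omega$ be a filtered weight. Every formally unitary, filtered adapted, $\omega$-bounded coefficient gives a unitary evolution if and only if $\omega$ is summable.*

*If $\omega$ is not summable, there are strongly continuous coefficients of this kind, one with $W=1$ and one with $L=K=0$, for which $U(t)$ is a non-surjective isometry for every $t>0$.*

*Proof.* Sufficiency is Theorem 5.2. Suppose $\omega[\gamma]=\infty$, and let $\mathcal T$ consist of the prefixes $w_n$ of $\gamma$. Write $\omega_n=\omega(w_n)$ and $s_n=1+\omega[w_n]$, and put
$$\theta(w_n)=\omega_n/s_n,\qquad r(w_n)=s_n^2/\omega_n,$$
with $r(w_n)=2^n$ if $\omega_n=0$.

We have $\sum_{m<n\le q}\omega_n/s_n\ge1-s_m/s_q$, so $\sum\theta(w_n)=\infty$. We have $\omega_n/s_n^2\le1/s_{n-1}-1/s_n$, so $\sum1/r(w_n)<\infty$. Finally, $r\theta^2=\omega$ and $\theta\le\omega$ on $\mathcal T$. By (6.3) and orthogonality, both (I) and (II) are $\omega$-bounded. Lemma 6.1 and (E) give $\|U(t)^*\varphi_\emptyset(t)\|<1$ for all $t>0$. $\square$

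*Remark.* The criterion is the same for every $h$, including $h=\mathbf C$. Take the $f_{w,m}$ in $\mathcal F_1$, let $B=0$ on $[0,1]$, and start the construction at time $1$. Then $U(t)$ is non-unitary for $t>1$. To keep (I) continuous, multiply all rates by a continuous function of time which vanishes on $[0,1]$ and takes values in $(0,1]$ afterwards.

A weight controls the column $L$ as a whole. We next prescribe only the norms of the separate entries, as is done in [L, (8.5)]. A single branch is then no longer enough for a counterexample. We use the convention $0/0=0$.

**Theorem 6.3.** *Let $\lambda,\mu$ be filtered weights with $\sum_k\lambda(wk)^2\le1$ for all $w$. Consider the formally unitary, filtered adapted coefficients with diagonal $W$ and*
$$\|L^k_w(t)\|\le\lambda(wk),\qquad\|W^k_w(t)-1\|\le\mu(wk).$$
*All of them give unitary evolutions if and only if $\mu$ is summable and there is a summable weight $\omega$ such that*
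$$\sup_w\sum_k\frac{\lambda(wk)^2}{\omega(wk)}<\infty. \tag{6.4}$$

*Proof.* Under these conditions $B$ is $(\omega+\mu)$-bounded, and Theorem 5.2 applies. If $\mu$ is not summable, coefficient (II) in the proof of Theorem 6.2 is a counterexample. Suppose now that no summable weight satisfies (6.4).

Call $w$ *good* if there is a $[0,1]$-valued function $\omega$ on its proper extensions which is summable along every infinite sequence extending $w$ and satisfies $\sum_k\lambda(w'k)^2/\omega(w'k)\le2$ for all extensions $w'$ of $w$. Otherwise call $w$ *bad*. Extensions of good words are good, and $\emptyset$ is bad.

A *plan* from a bad word $w$ is a finite tree of bad words rooted at $w$, with strictly positive transition probabilities $\pi_k$ from each non-terminal vertex $w'$ to its children. A step from $w'$ has the *cost*
$$c=\Big(\sum_k\pi_k^{1/2}\lambda(w'k)\Big)^2\le1.$$
Let $v(w)$ be the supremum, over all plans from $w$, of the expected total cost.

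*Step 1: $v(w)=\infty$ for every bad $w$.* Suppose $v(w)<\infty$. Concatenating plans shows that, for each bad extension $w'$ of $w$ and each finitely supported probability $\pi$ on its bad children,
$$v(w')\ge\Big(\sum_k\pi_k^{1/2}\lambda(w'k)\Big)^2+\sum_k\pi_kv(w'k).$$
Put $\omega_0(w'k)=v(w')-v(w'k)$ for bad $w'k$. Point masses give $\omega_0\ge\lambda^2$. Taking $\pi_k^{1/2}$ proportional to $\lambda(w'k)/\omega_0(w'k)$ on finite sets gives
$$\sum_{k:\ w'k\text{ bad}}\lambda(w'k)^2/\omega_0(w'k)\le1.$$
Let $\omega=\min(\omega_0,1)$ on the bad proper extensions of $w$. Let $\omega=1$ on good extensions with a bad parent, and beyond each such word use a function witnessing that it is good. Since $\omega_0$ telescopes, $\omega$ is summable along every sequence. At a bad $w'$ we have
$$\sum_k\lambda(w'k)^2/\omega(w'k)\le1+\sum_k\lambda(w'k)^2\le2.$$
So $w$ is good, a contradiction.

*Step 2: for bad $w$ and $b>1$, some plan from $w$ has total cost always at most $b+1$, and at least $b$ with probability at least $1-1/b$.* Let $q$ be the supremum, over plans from $w$, of the probability that the cost reaches $b$. The corresponding supremum from any bad extension is at most $q$, since we can first move there deterministically. Each step costs at most $1$, so any plan reaches cost $j(b+1)$ with probability at most $q^j$. By Step 1, $q=1$. Choose a nearly optimal plan and stop it as soon as the cost reaches $b$.

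*Step 3: rates on such a plan.* At a vertex $w'$ of cost $c>0$ put $R=b^2/(4c)$. At non-terminal vertices of cost zero take $R$ so large that together they contribute at most $1/b$ to $\sum1/R$. Then $\sum1/R\le9/b$ along every branch of the plan. Set
$$r(w'k)=R\pi_k,\qquad\theta(w'k)=\lambda(w'k)/r(w'k)^{1/2}.$$
Given the current vertex, the next value of $\theta$ has mean $2c/b$ and second moment at most $4c/b^2$. Hence the sum of $\theta$ along the branch differs from $2/b$ times the total cost by a martingale of variance at most $4(b+1)/b^2\le8/b$. Call a terminal vertex *successful* if this sum of $\theta$ is at least $1$. By Chebyshev's inequality, success has probability at least $1-9/b$.

*Step 4: the tree.* Put $b_m=2^{m+4}$. Start at $\emptyset$ with a plan for $b_1$. At each successful terminal vertex of stage $m$ attach a plan for $b_{m+1}$. Each stage is finite, and $\theta[w]\ge m-1$ on stage $m$, so Lemma 6.1 applies to the resulting tree. All stages succeed with probability at least $1-\sum_m9/b_m>0$, and $\sum1/R<\infty$ on every infinite branch. By (6.3), coefficient (I) satisfies $\|L^k_w\|\le\lambda(wk)$. By Lemma 6.1 and (E), its evolution is not unitary. $\square$

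## 7. Unitarity for prescribed filters

For each color $k$ let $\mathcal P_k$ be an arbitrary family of subsets of $\mathbf N$. A formally unitary, filtered adapted $B$ is *of type* $(\mathcal P_k)$ if $W$ is diagonal and the entries $(k,0)$, $(0,k)$ and $(k,k)$ are finite sums of $V$-adapted processes with $V\in\mathcal P_k$.

A *loop* is a pair $k,V$ with $k\in V\in\mathcal P_k$. A *ladder* is an infinite sequence of distinct colors $k_n$, together with sets $V_n\in\mathcal P_{k_n}$, such that $k_1,\ldots,k_{n-1}\in V_n$.

**Corollary 7.1.** *Every coefficient of type $(\mathcal P_k)$ gives a unitary evolution if and only if there is neither a loop nor a ladder. If $\bigcup_k\mathcal P_k$ is finite, this holds if and only if there is no loop.*

*Proof.* Let $\omega(wk)=1$ if $S(w)\subseteq V$ for some $V\in\mathcal P_k$, and let $\omega(wk)=0$ otherwise. Coefficients of the given type are $\omega$-bounded. If $\omega[\gamma]=\infty$, the letters of $\gamma$ at the positions of weight one form a sequence $(k_n)$ with $k_1,\ldots,k_{n-1}\in V_n\in\mathcal P_{k_n}$. A repeated letter gives a loop, and otherwise we have a ladder. So Theorem 5.2 proves sufficiency.

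Conversely, a loop or a ladder gives such a sequence, with constant $k_n$ and $V_n$ in the case of a loop. Apply the construction of Theorem 6.2 to it, using (I) with $F(w_n)=\{w':S(w')\subseteq V_n\}$. The resulting coefficient is of type $(\mathcal P_k)$, and its evolution is not unitary.

Finally, if $V_m=V_n$ in a ladder, with $m<n$, then $k_m\in V_m$ is a loop. $\square$

**Corollary 7.2.** *Let $\mathcal P_0$ be any finite family of filters. Let $B$ be formally unitary, with diagonal $W$ and $L^k=\sum_{V\in\mathcal P_0}L^k_V$, where $L^k_V$ is $V$-adapted and $\sum_k\|L^k_V(t)\|^2$ is locally bounded. Suppose that $W$, and those $L^k_V$ with $k\in V$, commute with the number operator. Then $U$ is unitary.*

Thus the ampliation hypothesis of [L, Theorem 9.6] is not needed for the time coefficient or for the components with $k\notin V$.

*Proof.* Define $B_0$ by $W_0=W$, $L_0^k=\sum_{V\ni k}L^k_V$ and $K_0=-\frac12L_0^*L_0$. Its evolution is unitary by Proposition 5.3. The difference $B-B_0$ is $\omega$-bounded for the weight of the last proof, with $\mathcal P_k=\{V\in\mathcal P_0:k\notin V\}$. There is no loop and hence no ladder, so this weight is summable. Apply Theorem 5.4. $\square$

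*Example 1 (boson calculus).* A single color with the filter $\mathbf N$ is a loop. Coefficient (I) is then bounded, strongly continuous and adapted in the usual sense, and it involves one color only. So the conditions of [L, Theorem 9.5] are not sufficient under the hypotheses of that theorem.

*Example 2 ($m$-free and free calculi).* In [L], the $m$-free creation and annihilation integrals use color $k\le m$ only with filters contained in $\{1,\ldots,k-1\}$. The letters of weight one in any word increase strictly, so $|\omega|=m$. For finite $m$, these integrals of locally bounded integrands are therefore bounded. If there is no number term, (1.2) is necessary and sufficient for unitarity, whatever the dependence on the past.

The $m$-free number process of [L] uses color $k$ with the filter $\{1,\ldots,k\}$, which is a loop. For $m=\infty$ the creation filters form a ladder. In both cases formally unitary ampliations still give unitary evolutions, by Proposition 5.3.

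*Example 3 (norm bounds).* Let $\sum_k\lambda_k^2\le1$ and $\mu=0$. Put $\lambda(wk)=\lambda_k$ for $k\notin S(w)$ and $\lambda(wk)=0$ otherwise, which corresponds to the filters $\mathbf N\setminus\{k\}$. Then all coefficients in Theorem 6.3 give unitary evolutions if and only if $\sum_k\lambda_k<\infty$.

If the sum is finite, take $\omega=\lambda$. If it is infinite, let $\omega$ satisfy (6.4) with bound $C$, and split $\mathbf N$ into finite blocks, each with $\sum\lambda_k\ge C+1$. Build a word block by block. As long as the unused colors of the current block have $\sum\lambda_k>C$, one of them satisfies $\omega(wk)\ge\lambda_k>0$, and we append it. Each block contributes weight at least $1$, so $\omega$ is not summable.

## References

[At] S. Attal, An algebra of non-commutative bounded semimartingales: square and angle quantum brackets, *J. Funct. Anal.* **124** (1994), 292–332.

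[At-Li] S. Attal, J. M. Lindsay, Quantum stochastic calculus with maximal operator domains, *Ann. Probab.* **32** (2004), 488–529.

[At-Me] S. Attal, P.-A. Meyer, Interprétation probabiliste et extension des intégrales stochastiques non commutatives, *Séminaire de Probabilités XXVII*, Lecture Notes in Math. 1557, Springer, 1993.

[Be1] A. C. R. Belton, Quantum Ω-semimartingales and stochastic evolutions, *J. Funct. Anal.* **187** (2001), 94–109.

[Be2] A. C. R. Belton, An isomorphism of quantum semimartingale algebras, *Quart. J. Math.* **55** (2004), 135–165.

[Be-Li-Sk] A. C. R. Belton, J. M. Lindsay, A. G. Skalski, Quantum Feynman–Kac perturbations, arXiv:1202.6489.

[Bel] V. P. Belavkin, A quantum nonadapted Itô formula and stochastic analysis in Fock scale, *J. Funct. Anal.* **102** (1991), 414–447.

[Bel-Br] V. P. Belavkin, M. F. Brown, Q-adapted quantum stochastic integrals and differentials in Fock scale, arXiv:1112.0147; see also arXiv:1112.0159.

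[Bi-Sp] P. Biane, R. Speicher, Stochastic calculus with respect to free Brownian motion and analysis on Wigner space, *Probab. Theory Related Fields* **112** (1998), 373–409.

[Fa] F. Fagnola, Pure birth and pure death processes as quantum flows in Fock space, *Sankhyā Ser. A* **53** (1991), 288–297.

[G-J] J. Gough, M. R. James, The series product and its application to quantum feedforward and feedback networks, *IEEE Trans. Automat. Control* **54** (2009), 2530–2544.

[H-P] R. L. Hudson, K. R. Parthasarathy, Quantum Itô's formula and stochastic evolutions, *Commun. Math. Phys.* **93** (1984), 301–323.

[K-Sp] B. Kümmerer, R. Speicher, Stochastic integration on the Cuntz algebra $O_\infty$, *J. Funct. Anal.* **103** (1992), 372–408.

[L] R. Lenczewski, Filtered stochastic calculus, arXiv:math/0103033 (2001).

[Li] J. M. Lindsay, Quantum and non-causal stochastic calculus, *Probab. Theory Related Fields* **97** (1993), 65–80.

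[Sk] M. Skeide, Quantum stochastic calculus on full Fock modules, *J. Funct. Anal.* **173** (2000), 401–452.

[T] B. S. Tsirelson, An example of a stochastic differential equation having no strong solution, *Theory Probab. Appl.* **20** (1975), 416–418.
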